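\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Large induced trees of prescribed shape in $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\pr}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
  How large must the chromatic number of a $K_r$-free graph be to
  force an induced copy of a given tree on $t$ vertices?  For paths,
  Gy\'arf\'as showed that $t^{r-2}$ is enough, and Ramsey graphs show
  that no tree admits a smaller exponent.  We prove that in a
  $K_r$-free graph on $n$ vertices, chromatic number above
  $t^{r-2+\epsilon}(\Delta \log n)^{C}$ forces an induced copy of every
  tree with $t$ vertices and maximum degree $\Delta$, where $C$ depends
  only on $r$ and $\epsilon$.  The threshold is therefore
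  $t^{r-2+o(1)}$ for every tree of maximum degree $t^{o(1)}$, and in
  particular for almost every tree, throughout the range $t^{r-1} \leq
  n \leq 2^{t^{o(1)}}$.  It follows that a $K_r$-free graph whose
  independence number $\alpha$ is close to the minimum possible
  contains induced copies of all bounded-degree trees of order up to
  $\alpha^{1-o(1)}$.
\end{abstract}

\section{Introduction}

For a tree $T$ and an integer $r \geq 3$, let $\chi_r(T,n)$ be the
largest chromatic number of a $K_r$-free graph which has at most $n$
vertices and no induced copy of $T$.  This function links two old
problems.  The first, due to Erd\H{o}s, Saks, and S\'os \cite{ESS},
asks how large an induced tree a connected $K_r$-free graph on $n$
vertices must have.  Fox, Loh, and Sudakov \cite{FLS} showed that the
answer has order $\sqrt{n}$ for $r=3$ and $\log n$ for fixed $r \geq
4$.  Their trees are large, but their shape cannot be chosen.  The
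second is the conjecture of Gy\'arf\'as \cite{G75} and Sumner
\cite{Sum}, which says that $\chi_r(T,n)$ stays bounded as $n$ grows.
Here the shape is prescribed, but the tree is fixed.  We study trees
that are both large and prescribed, and ask how $\chi_r(T,n)$ grows
with the number $t$ of vertices of $T$.

Ramsey graphs provide a lower bound.  Since $T$ has an independent set
of size $\lceil t/2 \rceil$, a graph with no such set has no induced
copy of $T$.  Brada\v{c} \cite{Br} proved that the Ramsey numbers
satisfy $R(r,k) \geq c_r k^{r-1}/(\log k)^{2r-4}$, the exponent $r-1$
having been known earlier for $r=3$ and $r=4$ (see \cite{Kim, MV}).
Dividing the order of these graphs by their independence number gives
\begin{equation}
  \label{eq:lower}
  \chi_r(T,n) \geq \Omega\left( \frac{t^{r-2}}{(\log t)^{2r-4}} \right)
  \qquad \text{for every $T$ and every $n \geq t^{r-1}$.}
\end{equation}
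When $T$ is a path, this is nearly matched by the classical bound
$\chi_r(T,n) \leq (t-1)^{r-2}$ of Gy\'arf\'as \cite{G87}.

Much less is known for trees that branch.  The Gy\'arf\'as--Sumner
conjecture has been verified for special families, such as trees of
radius two \cite{KP} and subdivided stars \cite{Sc}.  For an arbitrary
fixed tree, Nguyen, Scott, and Seymour \cite{NSS} proved that
$\chi_r(T,n) \leq n^{o(1)}$.  Very recently, Bierbaumer and Buci\'c
\cite{BB} improved this to $C_{T,r}(\log n)^{14(r-1)}$.  Their constant
is exponential in $t$ as written.  Using the polynomial form of the
Erd\H{o}s--Szekeres bound in their proof appears to reduce it to
$t^{O(r^2)}$, so we do not regard a merely polynomial dependence on $t$
as new.  This is still far from \eqref{eq:lower}, even for
triangle-free graphs.

Our main result shows that the exponent $r-2$ is correct for all trees
whose degrees are not too large.

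\begin{theorem}
  \label{thm:main}
  For every $r \geq 3$ and $\epsilon > 0$ there is a constant $C$ with
  the following property.  If $T$ is a tree with $t \geq 3$ vertices
  and maximum degree $\Delta$, then for all $n \geq 2$,
  \begin{displaymath}
    \chi_r(T,n) \leq t^{r-2+\epsilon} (\Delta \log n)^C .
  \end{displaymath}
\end{theorem}

Together with \eqref{eq:lower}, this gives
\begin{displaymath}
  \chi_r(T,n) = t^{r-2+o(1)}
  \qquad \text{whenever} \quad \Delta = t^{o(1)}
  \quad \text{and} \quad t^{r-1} \leq n \leq 2^{t^{o(1)}} .
\end{displaymath}
In this range the shape of the tree does not affect the exponent, and
Ramsey graphs are essentially extremal.  Almost all labeled trees are
covered, since their maximum degree is $O(\log t)$.

Theorem \ref{thm:main} also has a Ramsey-type form.  A theorem of
Chv\'atal \cite{Ch} implies that a graph with $n$ vertices and
independence number $\alpha$ contains every tree on at most $n/\alpha$
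vertices as a subgraph.  The case $r=3$ of the next result says that in
a triangle-free graph, requiring the copy to be induced costs only a
factor $n^{o(1)}$ when the tree has small degrees.

\begin{theorem}
  \label{thm:ramsey}
  For every $r \geq 3$ and $\epsilon > 0$ there is $\delta > 0$ such
  that the following holds for all large $n$.  A $K_r$-free graph with
  $n$ vertices and independence number $\alpha$ contains an induced
  copy of every tree with at most $n^{-\epsilon}(n/\alpha)^{1/(r-2)}$
  vertices and maximum degree at most $n^{\delta}$.
\end{theorem}

Disjoint unions of Ramsey graphs show that the exponent $1/(r-2)$
cannot be increased.  The smallest possible value of $\alpha$ is
$n^{1/(r-1)+o(1)}$.  Every graph attaining it therefore contains
induced copies of all bounded-degree trees of order up to
$\alpha^{1-o(1)}$, while it has no induced tree at all on more than
$2\alpha$ vertices.  For instance, a triangle-free graph with
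independence number $n^{1/2+o(1)}$ contains \emph{every}\/
bounded-degree tree of nearly the order $\sqrt{n}$ for which \cite{FLS}
provides \emph{some}\/ tree.

Large prescribed induced trees have previously been found under
expansion or sparsity assumptions.  Gir\~ao and Hurley \cite{GH} proved
an induced version of the Friedman--Pippenger theorem \cite{FP}, for
graphs in which all small subgraphs have average degree at most $12/5$.
Fox, Nenadov, and Pham \cite{FNP} embedded fixed trees under a weaker
condition, which still excludes large complete bipartite subgraphs.
Our host graphs may have dense subgraphs of all sizes.

Our proof builds on that of Bierbaumer and Buci\'c \cite{BB}.  They
extract disjoint dense blocks, embed the tree using edges inside and
between blocks alternately, and obtain the edges between blocks from a
flow argument.  Lemma \ref{lem:links} below is a version of that
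argument.  Their blocks have about the size of a neighborhood, and
finding them costs a power of $t$.  We avoid this loss by allowing
blocks of many sizes, chosen so that a short random walk spreads over a
large part of each block.  We then need an embedding lemma which
tolerates a probability of nearly $1/t$ for each unwanted edge, where a
union bound would require $1/t^2$.

Section \ref{sec:reduction} derives both theorems from two lemmas about
random walks.  The embedding lemma is proved in Section
\ref{sec:embedding}, and the walks are constructed in Section
\ref{sec:main-lemma}.  We end with an extension and two open problems.
Logarithms are in base 2.  We write $N(v)$ for the neighborhood of $v$,
and $N[X]$ for the set of vertices which lie in $X$ or have a neighbor
in $X$.

\section{$K_r$-free graphs}
\label{sec:reduction}

We lower the clique number one unit at a time, paying roughly a factor
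of $t$ for each unit.  Call a set $W \subset V(G)$ \textbf{local} if
every component of $G[W]$ is either a single vertex or is contained in
$N(x)$ for some vertex $x$ of $G$.  If $G$ is $K_r$-free and $r \geq
3$, then a local set induces a $K_{r-1}$-free graph.

\begin{theorem}
  \label{thm:partition}
  For every $r \geq 3$ and $\epsilon>0$ there is a constant $C$ with
  the following property.  Let $T$ be a tree with $t \geq 3$ vertices
  and maximum degree $\Delta$, and let $n \geq 2$.  If $G$ is a
  $K_r$-free graph with at most $n$ vertices and no induced copy of
  $T$, then $V(G)$ can be partitioned into at most
  $t^{1+\epsilon}(\Delta \log n)^C$ local sets.
\end{theorem}

To deduce Theorem \ref{thm:main}, apply this with $\epsilon/(r-2)$ to
$G$, then to each part with $r-1$ in place of $r$, and so on.  After
$r-2$ rounds all parts are independent.  For Theorem \ref{thm:ramsey},
apply Theorem \ref{thm:main} with $\epsilon/2$ and put $\delta =
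\epsilon/(4C)$.  A tree of the stated size with $t \geq 3$ satisfies
\begin{displaymath}
  t^{r-2+\epsilon/2} (\Delta \log n)^C
  \leq \frac{n}{\alpha} \cdot n^{-\epsilon/2} \cdot n^{\epsilon/4} (\log n)^C
  < \frac{n}{\alpha} \leq \chi(G)
\end{displaymath}
for large $n$, so it occurs as an induced subgraph.  The case $t \leq
2$ is trivial.

The proof of Theorem \ref{thm:partition} uses random walks that have a
little memory.  By a \textbf{walk} on $G$ we mean a Markov chain on a
nonempty finite set of states, in which each state has a
\textbf{position} in $V(G)$ and every possible step moves the position
along an edge.  For a state $\sigma$ and a set $X \subset V(G)$, let
$p_j(\sigma,X)$ be the probability that the position lies in $N[X]$
after $j$ steps from $\sigma$.  This is subadditive in $X$.  For a
single vertex we write $p_j(\sigma,x)$ and $N[x]$.

\begin{definition}
  A walk on $G$ is \textbf{$(h,\eta,t)$-dispersive} if the following
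  hold for every state $\sigma$ and every vertex $x$.
  \begin{description}
  \item[(i)] Two independent steps from $\sigma$ reach equal or
    adjacent positions with probability at most $\eta$.
  \item[(ii)] $p_2(\sigma,x) \leq \eta$.
  \item[(iii)] $p_h(\sigma,x) \leq \eta/t$.
  \end{description}
\end{definition}

These conditions hold from every state.  By conditioning on the initial
steps, we therefore have $p_j(\sigma,x) \leq \eta$ for all $j \geq 2$,
and $p_j(\sigma,x) \leq \eta/t$ for all $j \geq h$.  In the first
lemma, the important point is that $\eta$ depends only logarithmically
on $t$.

\begin{lemma}
  \label{lem:embedding}
  Let $h, \Delta, t \geq 2$ be integers, and suppose that $1/\eta \geq
  3h(12h\Delta)^h \log (4t)$.  A graph with an $(h,\eta,t)$-dispersive
  walk contains an induced copy of every tree with at most $t$ vertices
  and maximum degree at most $\Delta$.
\end{lemma}

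\begin{lemma}
  \label{lem:main}
  For every $r \geq 3$ and $\epsilon > 0$ there are an integer $h \geq
  2$ and constants $\gamma > 0$ and $t_0$ such that the following holds
  for all integers $t \geq t_0$.  Let $G$ be a $K_r$-free graph with
  $n$ vertices, maximum degree $d$, and at least $t^{-\gamma}dn$ edges.
  Then $G$ has a local set of size at least $n/t^{1+\epsilon}$, or an
  $(h,t^{-\gamma},t)$-dispersive walk.
\end{lemma}

\noindent \textbf{Proof of Theorem \ref{thm:partition}.}\, Take $h$,
$\gamma$, and $t_0$ from Lemma \ref{lem:main}, and let $t' = \max\{t,
\lceil (\Delta \log n)^{C'} \rceil\}$.  Since $\Delta \log n \geq 2$, a
sufficiently large $C' = C'(r,\epsilon)$ ensures that
\begin{displaymath}
  t' \geq t_0, \qquad (t')^\gamma \geq 16 \log n, \qquad
  (t')^\gamma \geq 3h(12h\Delta)^h \log (4t').
\end{displaymath}

Let $G'$ be any nonempty induced subgraph of $G$.  We apply a standard
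regularization, also used in \cite{BB}.  Start with $H = G'$, and let
$d$ denote the current maximum degree of $H$.  As long as $e(H) <
d|H|/(16 \log n)$, delete all vertices of degree greater than $d/2$.
Each round deletes at most $4e(H)/d < |G'|/(4 \log n)$ vertices and at
least halves $d$.  There are at most $1 + \log n \leq 2 \log n$ rounds,
so the final graph $H$ has at least $|G'|/2$ vertices.

Lemma \ref{lem:main} now applies to $H$ with parameter $t'$.  By Lemma
\ref{lem:embedding}, its second outcome would give an induced copy of
$T$.  Hence $G'$ has a local set of size at least
$|G'|/(2(t')^{1+\epsilon})$, and this set is also local in $G$.
Removing such sets repeatedly exhausts $G$ within $4(t')^{1+\epsilon}
\log n$ rounds.  Since $t' \leq t(\Delta \log n)^{C'}$, the theorem
follows. \hfill $\Box$

\section{Embedding the tree}
\label{sec:embedding}

In this section we prove Lemma \ref{lem:embedding}.  If we simply ran
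the walk along the branches of the tree, a typical vertex would meet no
unwanted edge, but there could be many such edges in total.  We
therefore condition on avoiding them as we go, and show that this
increases the relevant probabilities by only a bounded factor.

Let $T$ be the tree, whose vertices we call nodes.  Choose a root, and
let $T_a$ be the subtree formed by a node $a$ and its descendants.
Order the children of each node by nondecreasing subtree size, and call
the edges to all but the last child \textbf{light}.  Descending along a
light edge at least halves the size of the subtree, so a descending
path has at most $\log t$ light edges.  Put
\begin{displaymath}
  \theta = \frac{1}{6h}, \qquad \beta = 1 + \frac{1}{\log (2t)} .
\end{displaymath}
Then $\eta \leq \theta^h$, and $\beta^\lambda < 3$ for all $\lambda
\leq \log t$.

Let $P$ be the transition matrix of the walk.  Say that a state
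$\sigma$ is \textbf{safe} for a set $X \subset V(G)$ if $p_j(\sigma,X)
\leq \theta^j$ for all $1 \leq j \leq h$.  When $|X| \leq t$, the
inequality for $j=h$ is automatic by (iii).  Every state is safe for
the empty set, so the lemma follows by applying the next claim to the
root.

\begin{claim*}
  Let $a$ be a node, let $X \subset V(G)$ satisfy $|X| + |T_a| \leq t$,
  and let $\sigma$ be safe for $X$.  Then there is a random assignment
  of states $\sigma_b$, with positions $v_b$, to the nodes $b$ of
  $T_a$, such that $\sigma_a = \sigma$ and the following hold.
  \begin{description}
  \item[(a)] The map $b \mapsto v_b$ is always an induced embedding of
    $T_a$, and $v_b \notin N[X]$ for $b \neq a$.
  \item[(b)] Suppose that the path from $a$ to $b$ has $j$ edges, of
    which $\lambda$ are light.  Then for every state $\tau$ and vertex
    $x$,
    \begin{eqnarray*}
      \pr[\sigma_b = \tau] &\leq& \beta^\lambda 2^j P^j(\sigma,\tau)
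      \qquad \text{if $j \leq h$,} \\
      \pr[v_b \in N[x]] &\leq& \beta^\lambda 2^h \eta/t
      \qquad\qquad \text{if $j \geq h$.}
    \end{eqnarray*}
  \end{description}
\end{claim*}

\noindent \textbf{Proof.}\, We use induction on $|T_a|$, the case of a
single node being trivial.  Let $b_1, \ldots, b_c$ be the children of
$a$ in order, so $c \leq \Delta$.  We place their subtrees one after
another.  For each $i<c$, we will ensure that the image $Z_i$ of
$T_{b_i}$ satisfies
\begin{equation}
  \label{eq:harmless}
  p_j(\sigma, Z_i) \leq \theta^h/\Delta \qquad \text{for all $1 \leq j \leq h$.}
\end{equation}
Fix any outcome of the first $i-1$ placements, and let $X' = X \cup Z_1
\cup \ldots \cup Z_{i-1}$.  Safety and \eqref{eq:harmless} give
$p_j(\sigma,X') \leq 2\theta^j$ for $1 \leq j \leq h$.  By (ii), we
also have $p_j(\sigma, X' \cup \{v_a\}) \leq 3\theta^j$ for $2 \leq j
\leq h$.

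Take one step from $\sigma$ to a random state $\sigma'$.  Its position
lies in $N[X']$ with probability at most $2\theta$.  For $1 \leq j <
h$, the expectation of $p_j(\sigma', X' \cup \{v_a\})$ is
$p_{j+1}(\sigma, X' \cup \{v_a\}) \leq 3\theta^{j+1}$.  By Markov's
inequality, this random variable exceeds $\theta^j$ with probability at
most $3\theta$.  So with probability at least $1 - 3h\theta = 1/2$, the
state $\sigma'$ has its position outside $N[X']$ and is safe for $X'
\cup \{v_a\}$.  Choose $\sigma'$ conditioned on this event, and place
$T_{b_i}$ by applying the induction hypothesis to $b_i$, $X' \cup
\{v_a\}$, and $\sigma'$.  We call the result the \emph{trial
placement}.

All vertices of the trial placement avoid $N[X']$.  The image of $b_i$
is adjacent to $v_a$, and the others avoid $N[v_a]$.  Thus (a) is
maintained.  The trial placement also satisfies (b), with $\lambda$
counting only the light edges below $b_i$.  For $j \leq h$, the first
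inequality follows by summing over $\sigma'$, since each value has
probability at most $2P(\sigma,\sigma')$.  For $j=h$, the second
inequality follows from the first and (iii).  For $j>h$, it holds for
every value of $\sigma'$ by induction.

If $i = c$, we accept the trial placement.  If $i<c$, we condition it
on \eqref{eq:harmless}, so we must estimate the probability of that
event.  Fix $1 \leq j \leq h$ and a node $b$ of $T_{b_i}$.  Let $y$ be
the position after an independent run of $j$ steps from $\sigma$.  The
expectation of $p_j(\sigma,v_b)$ is the probability that $v_b \in
N[y]$, and there are three cases.
\begin{itemize}
\item If $b = b_i$, this probability is at most $2\eta$, by (i) when
  $j=1$ and by (ii) when $j \geq 2$.
\item If the distance from $a$ to $b$ is between $2$ and $h-1$, then we
  condition on $y$ and use (b) and (ii), which bound it by $3 \cdot 2^h
  \eta$.
\item If the distance is at least $h$, then (b) bounds it by $3 \cdot
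  2^h \eta/t$.
\end{itemize}
The first two cases cover at most $\Delta^{h-1}-1$ nodes, and the third
covers at most $t$.  Hence the expectation of $p_j(\sigma,Z_i)$ is at
most $3 \cdot 2^h \Delta^{h-1}\eta$.  By Markov's inequality,
\eqref{eq:harmless} fails with probability at most
\begin{displaymath}
  h \cdot \frac{3 \cdot 2^h \Delta^{h-1} \eta}{\theta^h/\Delta}
  = 3h(12h\Delta)^h \eta \leq \frac{1}{\log (4t)} = 1 - \frac{1}{\beta}.
\end{displaymath}
So the conditioning multiplies probabilities by at most $\beta$, which
is the factor that (b) allows for the light edge $ab_i$.

These estimates hold for every outcome of the earlier placements.  Each
later placement is sampled with the earlier ones held fixed, so it does
not change their distribution.  This proves (a) and (b). \hfill $\Box$

\section{Main lemma}
\label{sec:main-lemma}

The proof of Lemma \ref{lem:main} needs three tools.  The first is a
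well-known observation, which will give property (i).

\begin{lemma}
  \label{lem:sparse}
  Let $0 < \rho < 1$.  Every nonempty vertex set $Y$ in a $K_r$-free
  graph has a subset $Y'$ with $|Y'| \geq \rho^{r-2}|Y|$ which induces
  maximum degree at most $\rho|Y'|$.
\end{lemma}

\noindent \textbf{Proof.}\, While some vertex of the current set is
adjacent to more than a $\rho$-fraction of it, pass to the neighbors of
that vertex in the set.  This can happen at most $r-2$ times, as $r-1$
such steps would produce a $K_r$. \hfill $\Box$

\vspace{2mm}

The second tool says that if there are no small dense sets, then short
walks spread out.  We write $e_v$ for the indicator vector of a vertex
$v$.

\begin{lemma}
  \label{lem:spread}
  Let $B \geq 16$ and $s \geq d \geq 1$.  Let $H$ be a graph of maximum
  degree at most $d$, in which no nonempty set of at most $s$ vertices
  induces minimum degree at least $d/B$.  Let $M$ be its adjacency
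  matrix divided by $d$.  Then for every vertex $v$ and integer $j \geq
  0$,
  \begin{displaymath}
    \|M^{j+1} e_v\|_2 \leq B^{-j/4} d^{-1/2} + 6 s^{-1/2}.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, The matrix $M$ is symmetric and
nonnegative, with row sums at most 1, so it increases neither the
$\ell_1$-norm nor the $\ell_2$-norm.  Any set $Z$ of at most $s$
vertices can be ordered so that each vertex has fewer than $d/B$ later
neighbors.  The restriction of $M$ to $Z$ is thus the sum of a matrix
and its transpose, where this matrix has row sums at most $1/B$ and
column sums at most 1.  Consequently, the restriction has operator norm
at most $2B^{-1/2} \leq B^{-1/4}$.

Let $f$ be a nonnegative vector with $\|f\|_1 \leq 1$.  Let $Z$ be the
set of coordinates where $f$ or $Mf$ exceeds $2/s$, so that $|Z| \leq
s$.  The parts of $f$ and $Mf$ outside $Z$ each have $\ell_2$-norm at
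most $\sqrt{2/s}$.  Therefore
\begin{displaymath}
  \|Mf\|_2 \leq B^{-1/4}\|f\|_2 + 2\sqrt{2/s} \leq B^{-1/4}\|f\|_2 + 3s^{-1/2}.
\end{displaymath}
Now iterate, starting from $\|Me_v\|_2 \leq d^{-1/2}$ and using
$B^{-1/4} \leq 1/2$. \hfill $\Box$

\vspace{2mm}

The third tool lets the walk move from one dense set to another.  The
sets $L(v)$ below, and the network that produces them, are due to
Bierbaumer and Buci\'c \cite{BB}.  We give a full proof, since we need
a bound that loses only one power of each of $s$ and $m$.

\begin{lemma}
  \label{lem:links}
  Let $G$ have maximum degree at most $d$, and let $m$ be a positive
  integer.  Consider disjoint vertex sets, called blocks, of total size
  $n_0 > 0$.  Suppose that each block has at most $s$ vertices and
  induces minimum degree at least $\delta > 0$.  Then either $G$ has a
  local set of size at least $n_0\delta^2/(16dsm)$, or there are a
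  nonempty subset $U$ of the union of the blocks and sets $L(v) \subset
  N(v) \cap U$, for $v \in U$, such that:
  \begin{description}
  \item[(A)] each $v \in U$ has at least $\delta/4$ neighbors in $U$
    within its own block;
  \item[(B)] each $L(v)$ consists of $m$ vertices from $m$ different
    blocks;
  \item[(C)] $L(v)$ and $L(v')$ are disjoint whenever $v \neq v'$ lie
    in the same block.
  \end{description}
\end{lemma}

\noindent \textbf{Proof.}\, Write $S(v)$ for the block containing $v$.
We start with $U$ equal to the union of the blocks, and delete vertices
by two rules.  The first rule deletes any vertex that violates (A).

For the second rule, fix a block $S$ and form the following network.
The source has an arc of capacity $m$ to each $v \in S \cap U$.  Each
such $v$ has an arc of capacity 1 to a node $(v,S')$, for every block
$S' \neq S$.  The node $(v,S')$ has arcs of infinite capacity to the
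vertices of $N(v) \cap S' \cap U$.  Finally, each vertex of $U
\setminus S$ has an arc of capacity 1 to the sink.  An integral flow of
value $m|S \cap U|$ gives sets $L(v)$ satisfying (B) and (C) for all $v
\in S \cap U$.

If there is no such flow, take a minimum cut.  Let $X \subset S \cap U$
and $Y \subset U \setminus S$ be the sets of vertices on its source
side.  Let $\Pi$ be the set of nodes $(v,S')$ on its sink side with $v
\in X$.  The cut has capacity at least $m(|S \cap U| - |X|) + |\Pi| +
|Y|$, so $|\Pi| + |Y| < m|X|$.  In particular, $X$ is nonempty.  No
infinite arc is cut, so each edge $vw$ with $v \in X$ and $w \in U
\setminus S$ has $(v,S(w)) \in \Pi$ or $w \in Y$.  The second rule
deletes $X$, and \emph{records}\/ the pairs in $\Pi$ together with the
pairs $(w,S)$ for $w \in Y$.

If we reach a nonempty $U$ to which neither rule applies, we are done.
Suppose instead that every vertex is deleted, and let $R$ be the set of
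those deleted by the second rule.  Initially there are at least
$n_0\delta/2$ edges inside blocks, and the first rule destroys at most
$n_0\delta/4$ of them.  Hence $|R| \geq n_0\delta/(4d)$.  At most
$m|R|$ pairs were recorded, each consisting of a vertex and a block
other than its own.  If $v,w \in R$ are adjacent and lie in different
blocks, then $(v,S(w))$ or $(w,S(v))$ was recorded when the first of
them was deleted.

Select each block independently with probability $1/(2m)$.  Let $R'$
consist of those $v \in R$ such that $S(v)$ is selected, but no block
recorded with $v$ is selected.  Then $R'$ spans no edges between
different blocks, and its expected size is at least
\begin{displaymath}
  \frac{|R|}{2m} - \frac{m|R|}{4m^2} = \frac{|R|}{4m} \geq \frac{n_0\delta}{16dm}.
\end{displaymath}
Fix an outcome that is at least this large.  For each block $S$, every
vertex of $R' \cap S$ has at least $\delta$ neighbors in $S$.  So some
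$x \in S$ is adjacent to at least a $\delta/s$-fraction of $R' \cap S$.
Keeping only these vertices in each block gives the required local set.
\hfill $\Box$

\subsection{Proof of Lemma \ref{lem:main}}

Lemma \ref{lem:links} loses a factor proportional to the size of the
blocks, and we can afford this only if the walk spreads over a
comparable number of vertices in each block.  By Lemma
\ref{lem:spread}, this happens unless the block has a much smaller
subset of comparable minimum degree.  In that case, we use the subset
as a block instead.  The following parameters make this precise.

Let $q = \max\{3, \lceil 11/\epsilon \rceil\}$, $k = q+3$, and $u =
t^{1/q}$.  Put $s_0 = \infty$, and
\begin{displaymath}
  B_i = u^{(20q)^{i-k}} \quad (0 \leq i \leq k), \qquad
  s_i = d u^{k+1-i} \quad (1 \leq i \leq k+1).
\end{displaymath}
Thus $B_{i+1} = B_i^{20q}$ and $B_k = u$, while $s_1 = dtu^3 \leq
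dt^2$, $s_k = du$, and $s_{k+1} = d$.  Define $\eta$ and $\gamma$ by
$\eta = t^{-\gamma} = B_0^{-1/r}$.  Finally, let
\begin{displaymath}
  \ell_i = 8q(20q)^{k-i-1} + 2 \quad (0 \leq i < k), \qquad
  \ell_k = 1, \qquad h = 2\ell_0 + 1.
\end{displaymath}
The numbers $h$ and $\gamma$ depend only on $r$ and $\epsilon$, and we
assume throughout that $t$ is large in terms of $r$ and $\epsilon$.
For $i<k$ we have $2\ell_i \leq (20q)^{k-i}$, and so
\begin{equation}
  \label{eq:loss}
  B_i^{2\ell_i} \leq u^2 \qquad \text{for all $0 \leq i \leq k$.}
\end{equation}
We may assume that $d \geq t$.  Otherwise $G$ has an independent set of
size at least $n/t$, and independent sets are local.

\vspace{2mm}

\noindent \textbf{Choosing the blocks.}\, Say that a nonempty vertex
set has \textbf{type $i$}, where $0 \leq i \leq k$, if it has at most
$s_i$ vertices and induces minimum degree at least $d/B_i$.  As long as
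the remaining graph has a set of some type, remove one of the largest
available type, and label it with that type.  A removed set with label
$i<k$ then has no subset of type $i+1$.

The vertices left at the end contain no set of type 0, so they span at
most $dn/B_0$ edges.  Since $G$ has at least $\eta dn$ edges, at least
$(\eta - 1/B_0)n \geq n/B_0$ vertices were removed.  Fix $i$ such that
the sets with label $i$ have total size $n_0 \geq n/((k+1)B_0)$.  These
sets are our blocks, and we write $\ell = \ell_i$.

If $i=0$, let $U$ be any one block.  If $i \geq 1$, apply Lemma
\ref{lem:links} with $s = s_i$, $\delta = d/B_i$, and $m = \lceil
u^{i+3} \rceil$.  This choice gives
\begin{equation}
  \label{eq:m}
  m \geq u^4, \qquad s_i m \leq 2dtu^7, \qquad s_{i+1} m \geq dtu^6 .
\end{equation}
The first outcome of the lemma is a local set of size at least
\begin{displaymath}
  \frac{n_0}{32 t u^7 B_i^2} \geq \frac{n}{32(k+1) t u^{10}}
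  \geq \frac{n}{t u^{11}} \geq \frac{n}{t^{1+\epsilon}},
\end{displaymath}
as required.  So we may assume that we have $U$ and sets $L(v)$
satisfying (A), (B), and (C).

\vspace{2mm}

\noindent \textbf{Defining the walk.}\, We use Lemma \ref{lem:sparse}
with $\rho = \eta/2$, noting that $\rho^{r-2} \geq 4/B_0$.  For $v \in
U$, apply it to the neighbors of $v$ in $U$ within its own block, and
call the resulting set $I(v)$.  If $i \geq 1$, apply it also to $L(v)$,
and call the resulting set $J(v)$.  Then
\begin{displaymath}
  |I(v)| \geq d/B_i^2 \geq u, \qquad |J(v)| \geq m/u \geq u.
\end{displaymath}
An \textbf{inner step} from $v$ goes to a uniformly random vertex of
$I(v)$, and a \textbf{jump} goes to a uniformly random vertex of
$J(v)$.  If $i=0$, the walk takes only inner steps.  If $i \geq 1$, it
repeats a cycle of $\ell$ inner steps followed by one jump, and a state
consists of a vertex of $U$ and a place in this cycle.

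Property (i) is immediate, since two independent steps are equal or
adjacent with probability at most $\rho + 1/u \leq \eta$.

For the other two properties, let $M$ be $1/d$ times the adjacency
matrix of the graph formed by the edges inside blocks.  An inner step
goes from $v$ to $w$ with probability at most $B_i^2 M(v,w)$.  If
$i<k$, then Lemma \ref{lem:spread} applies to each block with $B =
B_{i+1}$ and $s = s_{i+1}$.  Call the largest probability of a single
vertex the \textbf{peak} of a distribution.  We need three facts.

\begin{description}
\item[Fact 1.] After $\ell$ inner steps from any vertex, the peak is at
  most $49u^2/s_{i+1}$.

  For $i=k$, the peak is at most $B_k^2/d = u^2/s_{k+1}$.  For $i<k$,
  write $\ell = 2j+2$, so that $B_{i+1}^{j/4} = t$.  Since $s_{i+1}
  \leq dt^2$, Lemma \ref{lem:spread} gives $\|M^{j+1}e_v\|_2 \leq
  7s_{i+1}^{-1/2}$ for every $v$.  By the Cauchy--Schwarz inequality,
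  $M^\ell(v,w) = \langle M^{j+1}e_v, M^{j+1}e_w \rangle \leq
  49/s_{i+1}$.  Now apply \eqref{eq:loss}.

\item[Fact 2.] Taking at most $\ell$ inner steps multiplies the peak by
  at most $u^2$.

  This follows from \eqref{eq:loss}, since $M$ has column sums at most
  1.

\item[Fact 3.] A jump from a distribution supported on a single block
  multiplies the peak by at most $u/m$.

  Indeed, by (C), each vertex can be reached from at most one vertex of
  that block.
\end{description}

\noindent \textbf{Property (ii).}\, Two consecutive inner steps occur
only when $i<k$.  In that case $s_{i+1} \geq du \geq dB_{i+1}$, so
Lemma \ref{lem:spread} gives $\|M^2e_v\|_2 \leq 7B_{i+1}^{-1/4}
d^{-1/2}$.  Since $|N[x]| \leq 2d$, the Cauchy--Schwarz inequality
bounds the probability of ending in $N[x]$ by
\begin{displaymath}
  B_i^4 \sqrt{2d} \, \|M^2 e_v\|_2 \leq 10 B_i^{4-5q} \leq \eta .
\end{displaymath}
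An inner step followed by a jump gives peak at most $(u^2/d)(u/m)$, by
Fact 3.  The same bound holds for a jump followed by an inner step,
because by (B) the jump enters any given block with probability at most
$u/m$.  Two consecutive jumps never occur.  As $m \geq u^4$, in both
mixed cases the walk ends in $N[x]$ with probability at most $2/u \leq
\eta$.

\vspace{2mm}

\noindent \textbf{Property (iii).}\, If $i=0$, then by Fact 1 the peak
after $\ell$ steps is at most $49u^2/s_1 = 49/(dtu)$.  If $i \geq 1$,
consider $2\ell+1$ steps from any state.  The last jump among them is
preceded by $\ell$ inner steps and followed by at most $\ell$ inner
steps.  Condition on the position just before the first of these two
runs of inner steps.  Facts 1, 3, and 2, together with \eqref{eq:m},
bound the final peak by
\begin{displaymath}
  \frac{49u^2}{s_{i+1}} \cdot \frac{u}{m} \cdot u^2 \leq \frac{49}{dtu}.
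\end{displaymath}
In either case there is some $j \leq h$ such that $p_j(\sigma,x) \leq
98/(tu) \leq \eta/t$ for all $\sigma$ and $x$.  Conditioning on the
first $h-j$ steps gives the same bound for $p_h(\sigma,x)$.  So the
walk is $(h,\eta,t)$-dispersive. \hfill $\Box$

\section{Concluding remarks}

Theorem \ref{thm:partition} can be used with forbidden subgraphs other
than cliques.  The following statement contains Theorem \ref{thm:main}
as the case $F = K_r$.  It gives exponent 1 when any fixed cycle is
forbidden.

\begin{claim*}
  Let $F$ be a graph which becomes a forest after deleting $j$
  vertices, and let $\epsilon > 0$.  There is a constant $C$ such that
  the following holds for every tree $T$ with $t \geq 3$ vertices and
  maximum degree $\Delta$, and every $n \geq 2$.  If $G$ has at most
  $n$ vertices, no copy of $F$, and no induced copy of $T$, then
  $\chi(G) \leq t^{j+\epsilon}(\Delta \log n)^C$.
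\end{claim*}

\noindent \textbf{Proof.}\, We use induction on $j$.  If $F$ is a
forest, then $\chi(G) \leq |F|$.  Otherwise, let $z$ be one of the $j$
deleted vertices.  Since $G$ is $K_{|F|}$-free, we can apply Theorem
\ref{thm:partition} with $\epsilon/2$.  Each component of a local set
is a single vertex or lies in a neighborhood, so it has no copy of
$F-z$.  Color the components by induction with $\epsilon/2$, using one
palette for each local set. \hfill $\Box$

\vspace{2mm}

Our results have two limitations.  The first is the factor involving
$\log n$.  Because of it, Theorem \ref{thm:main} does not imply the
Gy\'arf\'as--Sumner conjecture, and for a fixed tree it does not
improve on \cite{BB}.  This factor enters only through the
regularization and the greedy partition in Section
\ref{sec:reduction}.  For example, Lemmas \ref{lem:embedding} and
\ref{lem:main} show directly that for fixed $\Delta$ and $\epsilon$ and
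large $t$, every regular triangle-free graph with $\alpha(G) <
|G|/t^{1+\epsilon}$ contains induced copies of all $t$-vertex trees of
maximum degree $\Delta$, however many vertices it has.

The second is the factor $\Delta^C$, which leaves the exponent
undetermined for trees with polynomially large degrees.  Our walk needs
several steps to spread out, and such a tree can have too many vertices
within those steps.  It would be interesting to know whether some of
these trees really require an exponent larger than $r-2$, or whether
Ramsey graphs are essentially extremal for every tree.

\end{document}
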